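# Time-optimal speed planning under jerk constraints is a convex problem

Claude

*Autonomous unpublished manuscript*

## Abstract

A vehicle must traverse a fixed path from rest to rest in minimum time, subject to a position-dependent speed limit and to bounds on acceleration and jerk. The jerk bound makes the problem nonconvex. Consolini and Locatelli (Automatica, 2024) asked whether it is nevertheless equivalent to a convex problem. They conjectured that a second-order cone relaxation of its discretization is always exact.

We settle both questions. The conjecture is false. However, adding one linear inequality at each strict local minimum of the speed limit makes the relaxation exact for every instance. In the continuous problem no added inequality is needed: the natural relaxation is exact, the optimal motion is unique, and there are no other local optima. The proofs adapt the primal construction method of Gan, Li, Topcu and Low for optimal power flow.

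## 1. Problem and results

Let $w(s)$ be the squared speed at arc length $s\in[0,L]$. The travel time is $\int_0^L w^{-1/2}ds$, the acceleration is $w'/2$, and the jerk is $w''\sqrt w/2$. Given constants $A,J>0$ and a squared speed limit $\mu$, the problem is

$$
\min\int_0^L \frac{ds}{\sqrt w}\quad\text{s.t.}\quad w(0)=w(L)=0,\quad 0\le w\le\mu,\quad |w'|\le A,\quad |w''|\sqrt w\le J. \tag{1}
$$

### 1.1 The discretized problem

We use the discretization of [2]. Let $h=L/n$ with $n\ge2$. Let $u_1,\dots,u_{n-1}>0$ be the squared speed limits, and set $u_0=u_n=0$. For a vector $w=(w_0,\dots,w_n)$ write

$$p_i=w_{i+1}-w_i,\qquad D_i=p_i-p_{i-1}.$$

Put $g(x)=h^2J/\sqrt x$ and

$$P(u)=\{w:\ w_0=w_n=0,\quad 0<w_i\le u_i\ (0<i<n),\quad |p_i|\le hA\ (0\le i<n)\}.$$

Up to a constant factor in the objective, the discretized problem is

$$
T^*=\min\Big\{T(w):=\sum_{i=1}^{n-1}g(w_i)\ :\ w\in P(u),\quad |D_i|\le g(w_i)\ (0<i<n)\Big\}. \tag{N}
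$$

The relaxation of [2] minimizes over $P(u)$ the convex function

$$R(w)=\sum_{i=1}^{n-1}c_i,\qquad c_i=c(w_i,D_i),\qquad c(x,D)=\max\{g(x),|D|\}.$$

This is a second-order cone program (SOCP) of size $O(n)$: minimize $\sum\tau_i$ subject to $w\in P(u)$, $|D_i|\le\tau_i$, $v_i\ge0$, $v_i^2\le w_i$ and $\tau_iv_i\ge h^2J$. At feasible points of (N) we have $R=T$.

### 1.2 Previous results

Without the jerk bound the problem is convex [4]. Motion under constant box constraints has been analyzed through switching surfaces; see [8]. For position-dependent speed limits, the available methods include numerical integration [6], sequential convex programming [5], and an algorithm with a guarantee of local optimality [3]. Work from 2026 still treats the jerk bound as nonconvex. It proves convergence to KKT points, in a more general model [7], or substitutes a conservative convex bound [9].

The strongest global results that I know for (N) are those of Consolini and Locatelli [2]. Working with a slightly perturbed second difference, they proved that a minimizer of $R$ over $P(u)$ never violates the lower jerk bound. They also proved that it can violate the upper bound only where $w_i=u_i$, and they gave sufficient conditions for exactness. The relaxation was exact in all their experiments with constant $A$ and $J$, which led to the following conjecture.

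> **Conjecture [2].** The minimum of $R$ over $P(u)$ always equals $T^*$, and every minimizer is feasible and optimal for (N).

### 1.3 New results

Call an index $j$ with $0<j<n$ a **dip** if $u_j<\min\{u_{j-1},u_{j+1}\}$. Two dips are never adjacent. Put $\varphi(x)=2x+g(x)$, and let $Q(u)$ be the set of $w\in P(u)$ that satisfy the linear **cuts**

$$w_{j-1}+w_{j+1}\le\varphi(u_j)=2u_j+\frac{h^2J}{\sqrt{u_j}}\qquad\text{for every dip } j. \tag{2}$$

**Theorem 1.** For all $n,h,A,J$ and $u$, the function $R$ has a unique minimizer over $Q(u)$, and this point is the unique global optimum of (N). Thus one SOCP of size $O(n)$ solves every instance of (N).

**Theorem 2.**

(a) The conjecture is false. It fails for $n=200$, $h=1$, $A=2$, $J=14$, with $u_{100}=14$ and $u_i=99$ at the other interior indices.

(b) A minimizer of $R$ over $P(u)$ can violate a jerk bound only at a dip $j$ with $w_j=u_j$, and then $g(w_j)<D_j<2g(w_j)$. The conclusion of the conjecture holds whenever $u$ has no dips.

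For the continuous problem, let $\mu:[0,L]\to(0,\infty)$ be any function with $\inf\mu>0$. We work in $W^{2,1}(0,L)\subset C^1[0,L]$ rather than in $C^2$, so that the jerk may jump, as it does in bang-bang motions. Put $G(x)=J/\sqrt x$ with $G(0)=\infty$, and define

$$\mathcal P=\{w\in W^{2,1}(0,L):\ w(0)=w(L)=0,\ 0\le w\le\mu,\ |w'|\le A\},$$

$$\mathcal T(w)=\int_0^LG(w),\qquad \mathcal R(w)=\int_0^L\max\{G(w),|w''|\}.$$

Call $w\in\mathcal P$ **admissible** if $\mathcal T(w)<\infty$ and $|w''|\le G(w)$ almost everywhere. Problem (1) is to minimize $\mathcal T$ over admissible functions.

**Theorem 3.** The convex functional $\mathcal R$ has a unique minimizer $w^*$ on the convex set $\mathcal P$. This function is positive on $(0,L)$ and is the unique global optimum of (1). It is also the only local optimum of (1) in the uniform norm. The same statements hold if $w'(0)=w'(L)=0$ is added to the definition of $\mathcal P$.

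These theorems concern the model of the conjecture, with constant $A$ and $J$. They make no claim about position-dependent jerk bounds or joint-wise bounds for manipulators.

### 1.4 Method

Gan, Li, Topcu and Low [1] prove exactness of a conic relaxation of optimal power flow by a *primal construction*. They take a relaxed point with slack, release some of the slack, and propagate the change along a path to obtain a better point. They add linear constraints so that upper bounds cannot block this move, and they deduce uniqueness from exactness.

We follow this plan. Our propagation rule shifts a whole accelerating stretch of the profile forward, and its cost telescopes (Lemma 5). We also prove that the added linear constraints never remove the true optimum (Section 4). The single-coordinate perturbations used below go back to [2]. The link between improving moves and the absence of spurious local optima is in the spirit of Zhou and Low [10].

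## 2. Two moves

In this section $g$ may be any positive, continuous, convex function on $X=(0,\infty)$ or $X=[0,\infty)$. A **profile** is a vector with $w_0=w_n=0$, interior entries in $X$, and $|p_k|\le hA$ for all $k$.

A profile has a **positive violation** at $i$ if $D_i>g(w_i)$, and a **negative violation** if $D_i<-g(w_i)$. Bars denote quantities belonging to a modified vector $\bar w$, and $e_i$ is the $i$-th unit vector. A profile $\bar w$ is a **lowering** of $w$ if

$$\min\{w_{k-1},w_k,w_{k+1}\}\le \bar w_k\le w_k\qquad(0<k<n).$$

Every construction has a mirror image under $k\mapsto n-k$. The following fact is immediate from the definition of $c$.

> **(E)** If $w_k$ is fixed and $D_k$ increases by $\varepsilon>0$, then $c_k$ rises by at most $\varepsilon$. If it rises by exactly $\varepsilon$, the new vector has a positive violation at $k$. The same holds when $D_k$ decreases by $\varepsilon$, with a negative violation.

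**Lemma 4.** Let $w$ have a negative violation at $i$. For small $\varepsilon>0$, the vector $\bar w=w-\varepsilon e_i$ is a lowering and $R(\bar w)\le R(w)$. If equality holds, then $i\ge2$ and $\bar w$ has a negative violation at $i-1$.

*Proof.* Since $D_i<0$, the entry $w_i$ exceeds one of its neighbours, and the two new slopes lie between $p_i$ and $p_{i-1}$. The term $c_i$ falls by $2\varepsilon$. Apply (E) at those of $i\pm1$ that are interior. ∎

Let $j$ be an interior index with $p_j>0$, and let $m$ be the first index after $j$ with $p_m\le0$. This index exists because $p_{n-1}\le0$. For $0<\theta<1$ and $\varepsilon\ge0$, define the **shift from $j$** by

$$\bar w_j=w_j+\varepsilon,\qquad \bar w_k=(1-\theta)w_k+\theta w_{k-1}\quad(j<k\le m),$$

leaving the other entries unchanged.

**Lemma 5.** The shift satisfies $|\bar p_k|\le hA$ for $k>j$, and it is a lowering if $\varepsilon=0$. Moreover,

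$$\sum_{k>j}(\bar c_k-c_k)\le c\big(w_{j+1}-\theta p_j,\ (1-\theta)D_{j+1}+\theta p_j+\varepsilon\big)-(1-\theta)c_{j+1}. \tag{3}$$

If $\varepsilon=0$ and $p_j\ge g(w_j)$, then

$$\sum_{k>j}(\bar c_k-c_k)\le\theta p_j. \tag{4}$$

Equality in (3) or (4) implies that $\bar w$ has a negative violation at $m+1$.

*Proof.* For $j<k<m$ we have $\bar p_k=(1-\theta)p_k+\theta p_{k-1}$. Also $\bar p_j=(1-\theta)p_j-\varepsilon$ and $\bar p_m=p_m+\theta p_{m-1}\in[p_m,p_{m-1}]$. This proves the first sentence.

The new second differences are

$$
\begin{aligned}
\bar D_{j+1}&=(1-\theta)D_{j+1}+\theta p_j+\varepsilon+\theta p_m\mathbf 1_{m=j+1},\\
\bar D_k&=(1-\theta)D_k+\theta D_{k-1}+\theta p_m\mathbf 1_{k=m}&&(j+2\le k\le m),\\
\bar D_{m+1}&=D_{m+1}-\theta p_{m-1}&&(\text{if }m+1<n).
\end{aligned}
$$

Let $B$ be the first term on the right of (3). The function $c$ is jointly convex and is 1-Lipschitz in $D$. Hence, for the same ranges of indices,

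$$
\begin{aligned}
\bar c_{j+1}&\le B+\theta|p_m|\mathbf 1_{m=j+1},\\
\bar c_k&\le(1-\theta)c_k+\theta c_{k-1}+\theta|p_m|\mathbf 1_{k=m},\\
\bar c_{m+1}&\le c_{m+1}+\theta p_{m-1}.
\end{aligned}
$$

The sum telescopes:

$$\sum_{k>j}(\bar c_k-c_k)\le B-(1-\theta)c_{j+1}+\theta\,(|p_m|+p_{m-1}-c_m).$$

Since $|p_m|+p_{m-1}=|D_m|\le c_m$, this proves (3). Because $p_{m-1}>0$, equality requires $m+1<n$ and $\bar c_{m+1}=c_{m+1}+\theta p_{m-1}$. By (E), there is then a negative violation at $m+1$.

If $\varepsilon=0$, convexity gives $B\le(1-\theta)c_{j+1}+\theta c(w_j,p_j)$. When $p_j\ge g(w_j)$ we have $c(w_j,p_j)=p_j$, which gives (4). ∎

Call a positive violation at $i$ **mild** if $\max\{p_i,-p_{i-1}\}<g(w_i)$. Since $p_i-p_{i-1}>g(w_i)$, a mild violation satisfies

$$p_{i-1}<0<p_i,\qquad D_i<2g(w_i). \tag{5}$$

In particular, it occurs at a strict local minimum of $w$.

**Lemma 6.** If $w$ has a positive violation that is not mild, there is a lowering $\bar w\ne w$ with $R(\bar w)\le R(w)$. If equality holds, then $\bar w$ has a negative violation.

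*Proof.* Let the violation be at $i$. By symmetry, assume $p_i\ge g(w_i)$. Shift from $i$ with $\varepsilon=0$ and small $\theta$. Then $c_i$ falls by exactly $\theta p_i$, the terms with $k<i$ are unchanged, and (4) applies. ∎

## 3. Minimizers over $Q(u)$ satisfy the jerk bounds

We return to $g(x)=h^2J/\sqrt x$. Let $K$ be $P(u)$ or $Q(u)$. Both sets are convex and closed under lowering.

A profile with a small constant interior value lies in $K$ and is feasible for (N). Since $g(x)\to\infty$ as $x\to0$, the relevant sublevel sets are compact. So $R$ attains its minimum on $K$, and (N) has an optimum.

**Lemma 7.** Let $w$ minimize $R$ over $K$.

(i) Every violation of $w$ is positive and mild.

(ii) There is no index $k$ with $D_k>0$ such that, for all small $\varepsilon>0$, the vector $\bar w=w+\varepsilon e_k$ lies in $K$ and satisfies $\bar c_k\le c_k-2\varepsilon$.

*Proof.* (i) Suppose some minimizer has a negative violation. Choose a minimizer and a violated index $i$ with $i$ as small as possible. Lemma 4 produces a minimizer with a negative violation at $i-1$, a contradiction. So no minimizer has a negative violation. Lemma 6 then excludes positive violations that are not mild.

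(ii) Suppose $k$ is such an index. By (E) and minimality, both $k-1$ and $k+1$ are interior, and $\bar w$ is a minimizer with positive violations at both. By (i) and (5), both are strict local minima of $\bar w$. Hence $\bar D_k<0$. For small $\varepsilon$ this contradicts $D_k>0$. ∎

When $D_k>0$, raising $w_k$ slightly respects the slope bounds, because the new slopes lie between $p_{k-1}$ and $p_k$. We use this repeatedly.

**Proposition 8.** The function $R$ has a unique minimizer over $Q(u)$, and this minimizer has no violation.

*Proof.* Let $w$ be a minimizer.

*Step 1: if the cut at a dip $j$ is tight, then $w_j=u_j$, and hence $D_j=g(w_j)$.*

Suppose $w_j<u_j$. Then $D_j=\varphi(u_j)-2w_j>0$. No cut involves $w_j$, because $j\pm1$ are not dips. So $w_j$ can be raised within $Q(u)$. As a function of $x=w_j\in(0,u_j]$,

$$c_j=\max\{\varphi(x),\varphi(u_j)\}-2x.$$

The maximum is convex in $x$ and is smallest at $x=u_j$, so it is nonincreasing on $(0,u_j]$. Raising $w_j$ by $\varepsilon$ therefore lowers $c_j$ by at least $2\varepsilon$. This contradicts Lemma 7(ii).

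*Step 2: there is no violation.*

Suppose $w$ has a violation at $i$. It is positive and mild, so $p_{i-1}<0<p_i$. If $w_i=u_i$, then $i$ is a dip, and its cut gives $D_i\le g(w_i)$, a contradiction. Hence $w_i<u_i$.

Raise $w_i$ by a small $\eta>0$. This lowers $c_i$ by $2\eta$. The only constraints that can fail are tight cuts at $i\pm1$. Treat the right side as follows.

- If there is no tight cut at $j=i+1$, do nothing more. By (E), $\sum_{k>i}c_k$ rises by at most $\eta$.
- If there is one, Step 1 gives $p_j=p_i+g(w_j)>g(w_j)$. Shift from $j$ with $\varepsilon=0$ and $\theta p_j=\eta$. This lowers $w_{j+1}$ by $\eta$, which restores the cut and leaves $c_j$ at its original value. By (4), $\sum_{k>i}c_k$ again rises by at most $\eta$, and equality creates a negative violation.

Treat the left side symmetrically. The two treatments affect disjoint sets of terms, and neither affects $c_i$. The resulting vector lies in $Q(u)$ and its cost is no larger. It is therefore a minimizer, and equality holds on both sides.

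If a shift was used, this minimizer has a negative violation, contrary to Lemma 7(i). If no shift was used, Lemma 7(ii) is contradicted.

*Step 3: uniqueness.* The minimizers form a convex set. On it the strictly convex function $T$ equals the constant $\min R$. So the set is a single point. ∎

## 4. The cuts never remove the optimum

The upper jerk bound at $j$ reads $w_{j-1}+w_{j+1}\le\varphi(w_j)$. Since $\varphi$ is not monotone, a feasible point of (N) can violate (2). We show that an optimal point cannot.

Dividing $w$, $u$ and the slope bound by $(h^2J)^{2/3}$, we may assume in this section that $g(x)=x^{-1/2}$.

**Lemma 9.** Let $x>0$, $p\ge g(x)/2$ and $y=x+p$. Put $t=|g'(x)|-2$ and $b=|g'(y)|+g(y)/p$. If $t>0$, then $bt<t+1$.

*Proof.* Put $r=\sqrt{2p^3}$ and $q=p/y<1$. The hypothesis on $p$ says $x\ge1/(4p^2)$. Hence

$$t\le2(r^2-1),\qquad q\le\Big(1+\frac1{2r^2}\Big)^{-1},\qquad b=\frac{\sqrt2}{r}\sqrt q\,\Big(1+\frac q2\Big).$$

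In particular $r>1$. The claim is clear if $b\le1$, so assume $b>1$. Then $r<3/\sqrt2$, so $q<9/10$ and $\sqrt q\,(1+q/2)<1.38<\sqrt2$. Thus $b<2/r$ and $r<2$. Finally,

$$t(b-1)<2\Big(1+\frac1r\Big)(r-1)(2-r)<2\cdot2\cdot\frac14=1.\qquad∎$$

**Proof of Theorem 1.** Proposition 8 holds for every vector of speed limits. Applying it to smaller limits gives:

> **(∗)** If $\bar u\le u$ and $\bar w\in Q(\bar u)$, then $R(\bar w)\ge T^*$. If equality holds, then $\bar w$ has no violation.

Indeed, the minimizer of $R$ over $Q(\bar u)$ is feasible for (N), so its cost is at least $T^*$. In the case of equality, $\bar w$ is that minimizer.

Let $w$ be an optimum of (N), and suppose it violates some cuts. Define $\tilde u$ from $u$ by setting $\tilde u_l=w_l$ at each dip $l$ whose cut is violated. Reducing the limit at dips does not change the set of dips. Since $w$ satisfies the jerk bounds, $w\in Q(\tilde u)$.

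Fix a dip $j$ whose original cut is violated, and put $x=w_j$. Then

$$\varphi(u_j)<w_{j-1}+w_{j+1}\le\varphi(x).$$

It follows that $x<u_j$ and $D_j>0$. By convexity of $\varphi$,

$$t:=-\varphi'(x)=|g'(x)|-2>0.$$

For small $\varepsilon>0$, let $\bar u$ be $\tilde u$ with its $j$-th entry replaced by $x+\varepsilon$. Then $\bar u\le u$, and $\bar u$ has the same dips as $u$.

*Case 1: $D_j<g(x)$.* For small $\varepsilon$, the vector $\bar w=w+\varepsilon e_j$ lies in $Q(\bar u)$. The term $c_j$ falls by $g(x)-g(x+\varepsilon)>2\varepsilon$. Each neighbouring term rises by at most $\varepsilon$. So $R(\bar w)<T^*$, contradicting (∗).

*Case 2: $D_j=g(x)$.* By symmetry, assume $p:=p_j\ge g(x)/2$, and put $y=w_{j+1}=x+p$. Let

$$\eta=\varphi(x)-\varphi(x+\varepsilon)=t\varepsilon+o(\varepsilon),$$

and let $\bar w$ be the shift from $j$ with parameters $\varepsilon$ and $\theta=\eta/p$.

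Then $\bar w_{j-1}+\bar w_{j+1}=\varphi(x+\varepsilon)$. Only the entry at $j$ has increased, and it occurs in no cut. For small $\varepsilon$, the two slopes next to $j$ lie between $p_{j-1}$ and $p_j$. Hence $\bar w\in Q(\bar u)$.

We have $\bar D_j=g(x)-2\varepsilon-\eta=g(x+\varepsilon)$, so $c_j$ falls by exactly $2\varepsilon+\eta$. The term $c_{j-1}$ rises by at most $\varepsilon$. Since $|D_{j+1}|\le g(y)=c_{j+1}$, the right side of (3) is at most

$$\max\{g(y-\eta)-(1-\theta)g(y),\ \ \eta+\varepsilon\}.$$

With $b$ as in Lemma 9, the two entries are $bt\varepsilon+o(\varepsilon)$ and $(t+1)\varepsilon+o(\varepsilon)$. By that lemma, the maximum equals $\eta+\varepsilon$ for small $\varepsilon$. Therefore

$$R(\bar w)-T^*\le\varepsilon-(2\varepsilon+\eta)+(\eta+\varepsilon)=0.$$

By (∗), equality holds and $\bar w$ has no violation. But equality here forces equality in (3), which creates a negative violation. This is a contradiction.

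So every optimum of (N) lies in $Q(u)$, where it has cost $R=T^*$. By (∗), it minimizes $R$ over $Q(u)$. Proposition 8 completes the proof. ∎

## 5. Proof of Theorem 2

**(a)** Here $g(x)=14/\sqrt x$ and the slope bound is $2$. Define

$$w^\circ_k=\min\{2k,\ 400-2k,\ 14+2|k-100|,\ 99\}.$$

Then $w^\circ\in P(u)$, and every $w\in P(u)$ satisfies $w\le w^\circ$. For $k\ne100$ we have $|D_k(w^\circ)|\le1<g(99)\le g(w_k^\circ)$. At the dip,

$$D_{100}(w^\circ)=4>\sqrt{14}=g(14).$$

So $w^\circ$ is infeasible for (N). We show that it is the unique minimizer of $R$ over $P(u)$.

Let $w\in P(u)$. Put $\delta=w^\circ-w\ge0$ and $\gamma_k=|g'(w_k^\circ)|$. Use $c_{100}\ge D_{100}$, and for $k\ne100$ use $c_k\ge g(w_k)\ge g(w_k^\circ)+\gamma_k\delta_k$. This gives

$$R(w)-R(w^\circ)\ge2\delta_{100}-\delta_{99}-\delta_{101}+\sum_{k\ne100}\gamma_k\delta_k .$$

For $1\le l\le42$ we have $w^\circ_{100+l}=14+2l$, so the slope bound gives $\delta_{100+l}\ge\delta_{101}$. Since $|g'|$ is decreasing,

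$$\sum_{l=1}^{42}\gamma_{100+l}\ge\frac12\int_{16}^{100}|g'(x)|\,dx=\frac{3.5-1.4}{2}=\frac{21}{20}.$$

Hence $\delta_{101}\le\frac{20}{21}\sum_{k>100}\gamma_k\delta_k$. The symmetric bound holds for $\delta_{99}$. Therefore

$$R(w)-R(w^\circ)\ge2\delta_{100}+\frac1{21}\sum_{k\ne100}\gamma_k\delta_k,$$

which is positive unless $w=w^\circ$. Since (N) attains its optimum at a different point, $T^*>R(w^\circ)$. Both assertions of the conjecture fail.

**(b)** By Lemma 7(i) with $K=P(u)$, a violation at $j$ is positive and satisfies (5). By Lemma 7(ii), $w_j=u_j$. Then $u_{j\pm1}\ge w_{j\pm1}>u_j$, so $j$ is a dip. If there are no dips, then $P(u)=Q(u)$ and Theorem 1 applies. ∎

The proof of (a) also works for the perturbed second difference $D_i-\rho w_i$ used in the analysis of [2], for every $0\le\rho\le1/250$.

## 6. The continuous problem

In this section, "positive" means positive on $(0,L)$. The arguments cover both versions of $\mathcal P$.

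### 6.1 Repairing a relaxed profile

**Lemma 10.** Let $w\in\mathcal P$ be positive with $\mathcal R(w)<\infty$. There is a positive admissible $z\le w$ with $\mathcal T(z)\le\mathcal R(w)$ such that, for all $s_1<s_2$,

$$\min_{[s_1,s_2]}z\ \ge\ \min\Big\{z(s_1),\ z(s_2),\ \min_{[s_1,s_2]}w\Big\}. \tag{6}$$

*Proof.* Let $h=L/n$ and $w_k=w(kh)$. Use Section 2 with $g(x)=h^2G(x+hA)$ on $[0,\infty)$.

Let $\Lambda_k(s)=\max\{0,1-|s-kh|/h\}$. Then $D_k=h\int\Lambda_kw''$. Also $g(w_k)\le h\int\Lambda_kG(w)$, because $w\le w_k+hA$ on the support of $\Lambda_k$. Since $\sum_k\Lambda_k\le1$, the sampled profile has $R\le h\mathcal R(w)$.

Consider the profiles $(z_k)$ that satisfy $0\le z_k\le w_k$, $R(z)\le h\mathcal R(w)$, and

$$z_k\ge\min\{z_i,z_l,w_i,w_{i+1},\dots,w_l\}\qquad(i<k<l). \tag{7}$$

They form a compact set that contains the sampled profile. Choose one that minimizes $\sum_kz_k$.

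Lowerings preserve (7), since each of $z_{k-1},z_k,z_{k+1}$ is at least its right side. By Lemmas 4 and 6, the chosen profile therefore has only mild positive violations. Thus

$$-g(z_k)\le D_k\le2g(z_k),\quad\text{and }D_k\le g(z_k)\text{ except at strict local minima}. \tag{8}$$

The piecewise linear interpolants are $A$-Lipschitz. Along a sequence $h\to0$ they converge uniformly to an $A$-Lipschitz function $z$ with $0\le z\le w$. Condition (7) gives (6).

Since $\sum_khG(z_k+hA)\le\mathcal R(w)$, Fatou's lemma gives $\mathcal T(z)\le\mathcal R(w)$. In particular $z>0$ almost everywhere. Every interior point then lies between two interior points where $z>0$, so (6) shows that $z$ is positive.

By (8), the quotients $D_k/h^2$ are bounded on compact subintervals of $(0,L)$. Hence $z'$ is locally Lipschitz, the discrete slopes converge to it locally uniformly, and $z''\ge-G(z)$ almost everywhere.

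Near a point where $z'\neq0$, the discrete profiles eventually have no local minimum. So $z''\le G(z)$ almost everywhere there. On the set $\{z'=0\}$ we have $z''=0$ almost everywhere. Thus $|z''|\le G(z)\in L^1$, and $z\in W^{2,1}$.

Finally, if $w'$ vanishes at the endpoints, so does $z'$, because $0\le z\le w$. ∎

### 6.2 Proof of Theorem 3

Let $R^*=\inf_{\mathcal P}\mathcal R$. For a positive $y\in\mathcal P$, define the energy

$$H_y=(y')^2-4J\sqrt y,\qquad\text{so that}\qquad H_y'=2y'\,(y''-G(y))\quad\text{a.e.} \tag{9}$$

**Step 1: there is an admissible minimizer of $\mathcal R$.**

A small multiple of $(s(L-s))^{4/3}$ is a positive element of $\mathcal P$ with finite $\mathcal R$. Convex combinations with it show that $R^*$ is also the infimum over positive functions. By Lemma 10, there are positive admissible $z_\nu$ with $\mathcal T(z_\nu)\to R^*$.

Pass to a subsequence that converges uniformly to some $z$. By Fatou's lemma $\mathcal T(z)\le R^*$, so $z>0$ almost everywhere. On the open set $\{z>0\}$, the derivative $z'$ is locally Lipschitz and $|z''|\le G(z)$. It remains to exclude corners at interior zeros of $z$.

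For a positive admissible $y$, (9) shows that $H_y$ is nonincreasing on intervals where $y'>0$ and nondecreasing on intervals where $y'<0$. Also $H_y\le0$ wherever $y'=0$. Hence

$$y'(s)^2\le4J\sqrt{y(s)}, \tag{10}$$

unless $y$ is increasing on $[0,s]$ or decreasing on $[s,L]$. If $y'(0)=y'(L)=0$, then (10) holds everywhere.

Let $s_0$ be an interior zero of $z$. Since $z$ takes positive values on both sides of $s_0$, inequality (10) holds for $z_\nu$ on a fixed neighbourhood of $s_0$ for all large $\nu$. So the Lipschitz constant of $z$ on $[s_0-r,s_0+r]$ tends to $0$ with $r$.

It follows that $z\in C^1(0,L)$, with $z'=0$ at interior zeros. Splitting an interval at its first and last zero, if it has any, gives

$$|z'(s_2)-z'(s_1)|\le\int_{s_1}^{s_2}G(z).$$

So $z\in W^{2,1}$. In the second version of $\mathcal P$, (10) also gives $z'(0)=z'(L)=0$. Thus $z$ is admissible and $\mathcal R(z)=R^*$.

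**Step 2: there is a positive minimizer of $\mathcal R$.**

Let $z$ be as in Step 1, and let $s_0$ be an interior zero. We construct a minimizer that is positive at $s_0$. Choose $r>0$ such that $I=[s_0-3r,s_0+3r]\subset(0,L)$, such that $z<\inf\mu$ and $|z'|<A$ on $I$, and such that $z(s_0\pm r)>0$.

On $I_0=[s_0-r,s_0+r]$, integration by parts gives

$$\int_{I_0}\frac{z''}{z+\varepsilon}=\Big[\frac{z'}{z+\varepsilon}\Big]_{s_0-r}^{s_0+r}+\int_{I_0}\Big(\frac{z'}{z+\varepsilon}\Big)^2 .$$

As $\varepsilon\to0$, the boundary term stays bounded. By Cauchy–Schwarz, the last integral is at least $r^{-1}\log^2(1+z(s_0+r)/\varepsilon)$, which tends to infinity. Since $z''\le G(z)=2z|G'(z)|$, we conclude that

$$\int_{I_0\cap\{z''>0\}}|G'(z)|=\infty.$$

So for some $\eta>0$ there is a bounded probability density $\rho$ that vanishes outside $N=I_0\cap\{z''>0,\ z\ge\eta\}$ and satisfies $\rho\le\frac r{20}|G'(z)|$.

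Let $\sigma$ be the probability density with the same mean as $\rho$ that is constant on each of $[s_0-3r,s_0-2r]$ and $[s_0+2r,s_0+3r]$ and is zero elsewhere. Each of these two intervals has mass at least $0.3$.

Solve $\delta''=\sigma-\rho$ with $\delta=0$ to the left of $I$. The masses and means agree, so $\delta=0$ to the right of $I$ as well. The function $\delta$ is nonnegative on the two outer intervals, is at least $0.15r$ at $s_0\pm2r$, and is concave between these two points. Thus $\delta\ge0$, $\delta(s_0)>0$, and $\rho\le\frac13\delta|G'(z)|$ on $N$.

For small $\varepsilon>0$ we have $z+\varepsilon\delta\in\mathcal P$. On $N$, where $z\ge\eta$ and $0<z''\le G(z)$, we also have

$$G(z+\varepsilon\delta)\le G(z)-\varepsilon\rho,\qquad |z''-\varepsilon\rho|\le G(z)-\varepsilon\rho.$$

Outside $N$, the integrand of $\mathcal R$ rises by at most $\varepsilon\sigma$. Since $\int\sigma=\int\rho$, the function $z+\varepsilon\delta$ is a minimizer.

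So every point of $(0,L)$ has a neighbourhood on which some minimizer is positive. Choose minimizers $y_1,y_2,\dots$ whose positivity sets cover $(0,L)$. Since $\|y_\nu''\|_1\le R^*$, the series $\sum_\nu2^{-\nu}y_\nu$ converges in $W^{2,1}$. By convexity, its sum is a positive minimizer.

**Step 3: every positive minimizer $w$ is admissible.**

Let $z\le w$ be given by Lemma 10. Then $z$ and $y=(w+z)/2$ are minimizers too. Suppose $z\ne w$, and let $(\alpha,\beta)$ be a component of $\{z<w\}$.

By convexity and equality of the three costs, the integrand of $\mathcal R(y)$ equals the average of the integrands of $\mathcal R(w)$ and $\mathcal R(z)$ almost everywhere. On $(\alpha,\beta)$ this average exceeds $G(y)$, since $G$ is strictly convex. So almost everywhere on $(\alpha,\beta)$,

$$|y''|=\tfrac12\max\{G(w),|w''|\}+\tfrac12G(z)\ \ge\ \tfrac12|w''|+\tfrac12|z''|\ \ge\ |y''|.$$

Consequently $|z''|=G(z)$, $|w''|\ge G(w)$, and $w''$ and $z''$ have the same sign almost everywhere there. Moreover,

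$$|y''|-G(y)\ge\tfrac12\big(G(w)+G(z)\big)-G(y), \tag{11}$$

and the right side is continuous and positive on $(\alpha,\beta)$.

*The sign is constant.* Otherwise $f=y'$ is not monotone on some $[s_1,s_2]\subset(\alpha,\beta)$. Its mean $f_0$ on this interval lies strictly between its extreme values, and

$$|f(s_1)-f_0|+|f_0-f(s_2)|<\int_{s_1}^{s_2}|f'|.$$

Hence there is a continuous piecewise linear $\tilde f$ with the same endpoint values and mean as $f$, with range inside that of $f$, and with smaller total variation. To obtain it, take $\tilde f$ equal to a suitable constant near $f_0$, except on two short end intervals.

Define $\tilde y$ by $\tilde y'=\tilde f$ on $[s_1,s_2]$ and $\tilde y=y$ elsewhere. For small $\varepsilon$, the function $y_\varepsilon=(1-\varepsilon)y+\varepsilon\tilde y$ satisfies $0<y_\varepsilon<w$ on $[s_1,s_2]$, so it lies in $\mathcal P$. By (11) and the boundedness of $\tilde f'$, we still have $|y_\varepsilon''|\ge G(y_\varepsilon)$ on $[s_1,s_2]$. The cost of $y_\varepsilon$ there is thus the total variation of $y_\varepsilon'$. This gives $\mathcal R(y_\varepsilon)<\mathcal R(y)$, a contradiction.

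Put $d=w-z\ge0$. Then $d(\alpha)=d(\beta)=0$ and $d'(\alpha)\ge0\ge d'(\beta)$. Also, $d'$ vanishes at any of $\alpha,\beta$ that lies in $(0,L)$. Two cases remain.

*Convex case: $z''=G(z)$ and $w''\ge G(w)$ on $(\alpha,\beta)$.*

The minimum of $z$ on $[\alpha,\beta]$ is attained at an endpoint. If $\min w>\min z$ on this interval, that follows from (6). Otherwise $w=z$ at a minimum point of $w$, which must then be an endpoint.

By symmetry, let the minimum be at $\alpha$. Then $w'(\alpha)\ge z'(\alpha)\ge0$, so both functions are strictly increasing on $[\alpha,\beta]$. In particular $\beta<L$ and $d'(\beta)=0$.

By (9), $H_z$ is constant and $H_w$ is nondecreasing on $[\alpha,\beta]$. But

$$H_w(\alpha)\ge H_z(\alpha)=H_z(\beta)=H_w(\beta).$$

So $H_w=H_z$ throughout. This says $(w')^2-(z')^2=4J(\sqrt w-\sqrt z)>0$ on $(\alpha,\beta)$. Hence $d'>0$ there, contradicting $d(\alpha)=d(\beta)$.

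*Concave case: $z''=-G(z)$ and $w''\le-G(w)$ on $(\alpha,\beta)$.*

First, $d'$ vanishes at one endpoint. This is clear unless $(\alpha,\beta)=(0,L)$. In that case $0=\mathcal R(w)-\mathcal R(z)=d'(0)-d'(L)$, so it vanishes at both. By symmetry, assume $d'(\alpha)=0$.

We have $d''\le G(z)-G(w)\le|G'(z)|\,d$. Since $z$ is concave and positive on $(\alpha,\beta)$, it is at least a positive multiple of $s-\alpha$ near $\alpha$. So $(s-\alpha)|G'(z(s))|$ is integrable near $\alpha$. Choose $\tau>0$ such that its integral over $[\alpha,\alpha+\tau]$ is at most $1/2$.

Let $M\ge0$ be the maximum of $d'$ on $[\alpha,\alpha+\tau]$. Then $d(s)\le M(s-\alpha)$ there, and integrating the bound on $d''$ gives $M\le M/2$. So $M=0$ and $d\le0$ on this interval, a contradiction.

Thus $w=z$, and $w$ is admissible.

**Step 4: uniqueness.**

Let $w^*$ be a positive minimizer of $\mathcal R$, and let $w$ be any minimizer. Their midpoint is a positive minimizer, so it is admissible by Step 3. Therefore

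$$R^*=\mathcal T\Big(\frac{w+w^*}2\Big)\le\frac{\mathcal T(w)+\mathcal T(w^*)}2\le R^*.$$

Strict convexity of $G$ gives $w=w^*$. Since $w^*$ is admissible and $\mathcal T=\mathcal R$ on admissible functions, $w^*$ is the unique global optimum of (1).

**Step 5: there are no other local optima.**

Let $z_0\ne w^*$ be admissible. For $0<t<1$, the function $w_t=(1-t)z_0+tw^*$ is positive, and $\mathcal R(w_t)<\mathcal T(z_0)$ by convexity. Lemma 10 gives admissible $z_t\le w_t$ with $\mathcal T(z_t)<\mathcal T(z_0)$.

Any uniform limit point $z$ of $z_t$ as $t\to0$ satisfies $z\le z_0$. By Fatou's lemma it also satisfies $\mathcal T(z)\le\mathcal T(z_0)$. Since $G$ is strictly decreasing, $z=z_0$. By Arzelà–Ascoli, $z_t\to z_0$ uniformly. So $z_0$ is not a local optimum. ∎
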